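\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\AG}{\operatorname{AG}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}

\title{Beyond Bruen's bound: blocking sets in arbitrary planes and the strict-EKR property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Erd\H{o}s-Ko-Rado theorem, orthogonal array, maximum clique, blocking set, Baer subplane, linear space}
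\subjclass[2020]{51E21, 05B15, 05B25, 51E14, 05E30}

\begin{document}

\begin{abstract}
By Bruen's theorem, a non-trivial blocking set in a projective plane of order $n$ has at least $n+\sqrt n+1$ points. For arbitrary planes, this bound has so far been improved only by additive constants. We raise it to $n+\sqrt n+c\,\Delta(n)/\sqrt{\log n}$, where $\Delta(n)$ is the distance from $n$ to the nearest square and $c>0$ is absolute. The gain is $n^{1/2-o(1)}$ for almost all $n$. We also show that the block graph of any orthogonal array $OA(m,n)$ has the strict-EKR property if $m<\sqrt n+c\,\Delta(n)$, and that this is sharp up to the value of $c$ for infinitely many non-square $n$. Further applications concern affine blocking sets, the uniqueness of the completion of a net, and maximum cliques in block graphs of $2$-designs.
\end{abstract}

\maketitle

\section{Introduction}

For an integer $n\ge2$, we write
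$$\Delta(n)=\min\{|n-s^2| : s\in\mathbb Z\}.$$
We always have $\Delta(n)\le\sqrt n$, and the integers with $\Delta(n)<\varepsilon\sqrt n$ have density $O(\varepsilon)$. Planes are not assumed to be Desarguesian. All constants implied by $O$ and $\ll$ are absolute.

The following two notions are the subject of this paper.

\begin{definition}
Let $m\le n$. An \emph{orthogonal array} $OA(m,n)$ is an $m\times n^2$ array over $n$ symbols in which any two rows display each ordered pair of symbols exactly once. Its \emph{block graph} has the columns as vertices, two columns being adjacent if they agree in some row. This graph has clique number $n$. The $n$ columns with symbol $i$ in row $r$ form a \emph{canonical clique} $S_{r,i}$. The array has the \emph{strict-EKR property} if it has no other cliques of size $n$.
\end{definition}

\begin{definition}
A \emph{blocking set} in a projective or affine plane is a set of points that meets every line. It is \emph{non-trivial} if it contains no line.
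\end{definition}

The two notions are closely related. Any $m$ parallel classes of an affine plane of order $n$ form an $OA(m,n)$. A non-canonical maximum clique of this array, together with the $m$ points at infinity, is a non-trivial blocking set of size $n+m$ in the projective closure. The basic bounds in the two settings are classical.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}[\rm(1)]
\item {\rm(Bruen \cite{Bruen70,Bruen71})} A non-trivial blocking set in a projective plane of order $n$ has at least $n+\sqrt n+1$ points.
\item {\rm(Bruck \cite{Bruck63}; see \cite[Corollary 5.5.3]{GM15})} If an $OA(m,n)$ does not have the strict-EKR property, then $m\ge\sqrt n+1$.
\end{enumerate}
\end{theorem}

Baer subplanes attain both bounds when $n$ is the square of a prime power. For other orders one expects more, and in Desarguesian planes polynomials give much more \cite{BB86,BS87,B94,BSS99}. In particular, the arrays taken from $\AG(2,q)$ have the Peisert-type graphs as their block graphs \cite{AGLY22}. Goryainov and Yip \cite[Theorem 1.3]{GY24} determined the least $m$ for which such a graph can fail the strict-EKR property: it is $(q+3)/2$ when $q$ is an odd prime, and at least $q^{2/3}+1$ when $q$ is any other non-square.

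Goryainov and Yip asked what happens in other planes \cite[Section 8]{GY24}. Godsil and Meagher had asked which parameters force the strict-EKR property for arbitrary arrays \cite[Problem 16.4.1]{GM15}. Without coordinates, little is known. The equality case of Theorem~\ref{thm:known}(2) is described in \cite{FGKZ26}. To the best of our knowledge, the improvements of Theorem~\ref{thm:known}(1) that hold in all planes \cite{BT77,Bie80,BR85,K89} gain only a bounded number of points.

The main result of this paper gains almost $\sqrt n$ points for almost all orders.

\begin{theorem}\label{thm:planes}
There is an absolute constant $c>0$ such that every non-trivial blocking set $B$ in a projective plane of order $n$ satisfies
$$|B|\ge n+\sqrt n+c\,\frac{\Delta(n)}{\sqrt{\log n}}.$$
\end{theorem}

Thus $|B|\ge n+\sqrt n+n^{1/2-o(1)}$ for a set of orders $n$ of density one. The same holds for all odd powers of a fixed prime; see Remark~\ref{rem:ridout}.

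For orthogonal arrays the logarithm is not needed, and the result has the right order of magnitude. The array need not come from a plane.

\begin{theorem}\label{thm:OA}
There is an absolute constant $c>0$ such that the following statements hold.
\begin{enumerate}[\rm(1)]
\item If an $OA(m,n)$ does not have the strict-EKR property, then $m\ge\sqrt n+c\,\Delta(n)$.
\item If $n=2^{2k-1}$ with $k\ge2$, then some $OA(\sqrt{2n}+1,n)$ does not have the strict-EKR property. Infinitely many of these orders satisfy $\Delta(n)\ge\sqrt n/4$.
\end{enumerate}
\end{theorem}

Part (1) improves Theorem~\ref{thm:known}(2) by a constant factor whenever $\sqrt n$ is bounded away from the integers. Part (2) shows that the Desarguesian threshold $n^{2/3}$ for non-square orders does not extend to general arrays.

For blocking sets in arbitrary affine planes of order $n\ge25$, the best previous bound is $n+\lfloor\sqrt n\rfloor+3$, due to De Boeck and Van de Voorde \cite{DV18}. Here we obtain a power gain for every order, including squares.

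\begin{theorem}\label{thm:affine}
There is an absolute constant $c>0$ such that every blocking set $B$ in an affine plane of order $n\ge25$ satisfies
$$|B|\ge n+\sqrt n+c\max\Big\{n^{1/4},\ \frac{\Delta(n)}{\sqrt{\log n}}\Big\}.$$
\end{theorem}

All three lower bounds come from one theorem on linear spaces. Suppose that a blocking set is close to Bruen's bound. Its secants then split into short and long ones, and the long ones meet pairwise inside the set. The main step shows that the short secants are spread so evenly that the sizes of the long secants have variance close to zero. These sizes are integers, so their mean is close to an integer. On the other hand, the mean is close to $\sqrt n+1$.

The initial count is the one in Bruen's proof. Inequality \eqref{eq:integer} below is in the spirit of block intersection polynomials \cite{CS07}. The fractional part of $\sqrt n$ was used in \cite{SCGMSW05} for the opposite problem of bounding the largest minimal blocking sets. We have not tried to optimize any constant.

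\textbf{Structure of the paper.}
Section~\ref{sec:prelim} introduces admissible linear spaces and shows how they arise. Their structure is analyzed in Section~\ref{sec:structure}. The lower bounds are deduced in Section~\ref{sec:bounds}. Section~\ref{sec:constructions} contains two constructions and completes the proof of Theorem~\ref{thm:OA}. Section~\ref{sec:implications} treats nets and designs and lists some open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Admissible linear spaces}

A \emph{linear space} consists of $N\ge2$ points and a family of subsets called lines, such that each line has at least two points and any two points lie on exactly one line. The \emph{weight} of a line $\ell$ is $w_\ell=|\ell|-1$. We have
\begin{equation}\label{eq:basic}
\sum_{\ell\ni p}w_\ell=N-1\quad\text{for each point }p,\qquad \sum_\ell w_\ell(w_\ell+1)=N(N-1).
\end{equation}

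\begin{definition}
Let $m$ be a real number. A linear space on $N$ points is \emph{$m$-admissible} if
\begin{enumerate}[({A}1)]
\item $|\ell|\le m$ for every line $\ell$;
\item $|\ell|+|\ell'|\le m+1$ for any two disjoint lines $\ell,\ell'$;
\item $\sum_\ell w_\ell\le mN$.
\end{enumerate}
\end{definition}

These conditions are preserved when $m$ is increased.

\subsection{Linear spaces from blocking sets}

A set $B$ of points in a plane becomes a linear space if we take as lines the intersections $L\cap B$ of size at least two, where $L$ is a line of the plane.

\begin{lemma}\label{lem:blocking}
Let $B$ be a blocking set in a plane of order $n$.
\begin{enumerate}[\rm(1)]
\item If the plane is projective and $B$ is non-trivial, then $B$ is $(|B|-n)$-admissible.
\item If the plane is affine, then $B$ is $(|B|-n+1)$-admissible. Moreover, any family of pairwise intersecting lines of $B$ has at most $n+1$ members.
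\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $m=|B|-n$. For each point $z\notin B$, the $n+1$ numbers $|L\cap B|-1$ with $L\ni z$ are non-negative and sum to $m-1$. Every line contains such a point $z$, which gives (A1). Two lines that do not meet in $B$ meet in such a point, which gives (A2). The total weight is $(n+m)(n+1)-(n^2+n+1)=mn+m-1\le m|B|$.

(2) Put $m=|B|-n+1$. The non-negative numbers $|L\cap B|-1$ sum to $m-1$ over a parallel class, and to $m-2$ over the lines through a point outside $B$. This gives (A1) and (A2). The total weight is $(n+1)(m-1)\le m|B|$. Finally, pairwise intersecting lines belong to different parallel classes.
\end{proof}

\subsection{Linear spaces from maximum cliques}

\begin{lemma}\label{lem:clique}
Suppose that an $OA(m,n)$ does not have the strict-EKR property. Then there is an $m$-admissible linear space on $n+m$ points in which the points lying on more than $m$ lines are collinear.
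\end{lemma}

\begin{proof}
Let $C$ be a non-canonical clique of size $n$; note that $m\ge2$. The block graph is $m(n-1)$-regular, and adjacent vertices have $n-2+(m-1)(m-2)$ common neighbors. Let $t_z$ be the number of neighbors in $C$ of a vertex $z\notin C$. There are $n(n-1)$ such vertices, and
$$\sum_z t_z=n(n-1)(m-1),\qquad \sum_z t_z(t_z-1)=n(n-1)(m-1)(m-2).$$
Hence $t_z=m-1$ for all $z\notin C$.

As points, take the elements of $C$ and the $m$ rows. As lines, take the set of all rows and the sets $(S_{r,i}\cap C)\cup\{r\}$ with $S_{r,i}\cap C\ne\emptyset$. This is a linear space of total weight $mn+m-1$, and each element of $C$ lies on exactly $m$ lines.

Each $S_{r,i}$ contains a vertex outside $C$, so $|S_{r,i}\cap C|\le m-1$. This gives (A1). Two disjoint lines come from canonical cliques $S,S'$ in different rows whose common vertex $z$ lies outside $C$. Then $|S\cap C|+|S'\cap C|\le t_z=m-1$, which gives (A2).
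\end{proof}

\section{The structure of admissible linear spaces}\label{sec:structure}

A projective plane of order $s$ has $N=s^2+s+1$ points and is $(s+1)$-admissible. The next theorem says that $m$ can be close to $\sqrt N$ only if $N$ is close to a number of this form.

\begin{theorem}\label{thm:linear}
Consider an $m$-admissible linear space on $N$ points, where $m=\sqrt N+\gamma$ and $\gamma\ge1$.
\begin{enumerate}[\rm(1)]
\item There is an integer $s\ge0$ with
$$|N-s^2-s|\ll\gamma+\frac{\gamma^2\log N}{\sqrt N}.$$
\item If the points lying on more than $m$ lines are collinear, then there is an integer $s\ge0$ with $|N-s^2-s|\ll\gamma$.
\item There are at least $N-O(\gamma^2)$ pairwise intersecting lines.
\end{enumerate}
\end{theorem}

Put $R=\sqrt N$. If $\gamma>R/100$, all three statements are trivial, with $s=\lfloor R\rfloor$. For the rest of this section we therefore assume that
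$$1\le\gamma\le R/100,$$
so that $R\ge100$ and $m\le1.01R$.

\subsection{Long and short lines}

Call a line \emph{short} if it has at most $10\gamma$ points, and \emph{long} if it has at least $R-10\gamma$ points. No line is both. Write
$$W=\sum_\ell w_\ell,\qquad W_0=\sum_{\ell\text{ short}}w_\ell,\qquad Q_0=\sum_{\ell\text{ short}}w_\ell^2,$$
and let $b$ be the number of long lines.

\begin{lemma}\label{lem:dichotomy}
Every line is short or long, and any two long lines meet. Moreover,
$$W_0\le4\gamma N,\qquad Q_0+W_0\le40\gamma^2N,\qquad b=N\big(1+O(\gamma/R)\big),\qquad N/3\le b\le2N.$$
\end{lemma}

\begin{proof}
Consider $Z=\sum_\ell w_\ell(m-|\ell|)$, whose terms are non-negative by (A1). By \eqref{eq:basic} and (A3),
$$Z=mW-N(N-1)\le N(m^2-N+1)\le3\gamma RN.$$
Since $Z\ge0$, we also have $W\ge N(N-1)/m\ge(N-1)(R-\gamma)$.

Let $\ell$ be a line with $t$ points. By \eqref{eq:basic}, the lines meeting $\ell$ have total weight at most $t(N-1)$. So the lines disjoint from $\ell$ have total weight at least $(N-1)(R-\gamma-t)$. Each such line $\ell'$ satisfies $m-|\ell'|\ge t-1$ by (A2). Therefore
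$$(t-1)(R-\gamma-t)\le\frac{Z}{N-1}\le4\gamma R.$$
If $\ell$ were neither short nor long, both factors on the left would exceed $9\gamma$, and one of them would be at least $(R-\gamma-1)/2\ge0.49R$. This is impossible. Two long lines have sizes summing to at least $1.8R>m+1$, so they meet by (A2).

A short line satisfies $m-|\ell|\ge0.9R$. Hence $W_0\le Z/(0.9R)\le4\gamma N$, and $Q_0+W_0\le10\gamma W_0\le40\gamma^2N$.

For a long line, $w_\ell(w_\ell+1)$ equals $N(1+O(\gamma/R))$ and lies between $N/2$ and $2N$. By \eqref{eq:basic}, the sum of these $b$ numbers equals $N^2(1+O(\gamma/R))$ and lies between $0.99N^2$ and $N^2$. The estimates for $b$ follow.
\end{proof}

\subsection{The distribution of short lines}

For a point $p$, let
$$\omega_p=\sum_{\ell\ni p,\ \ell\text{ short}}w_\ell$$
be the number of points joined to $p$ by a short line. The mean of $\omega$ is
$$\bar\omega=(Q_0+W_0)/N\le40\gamma^2.$$
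In this subsection we estimate
$$D=\sum_p(\omega_p-\bar\omega)^2.$$

\begin{lemma}\label{lem:subsets}
For every set $Y$ of $y$ points,
$$\Big|\sum_{p\in Y}(\omega_p-\bar\omega)\Big|\le W_0+\sqrt{2myQ_0}.$$
\end{lemma}

\begin{proof}
We may assume that there is a short line, so that $Q_0>0$. For an integer $k\ge0$ and a real number $\mu\ge0$, we have
\begin{equation}\label{eq:integer}
k(k-1)\ge2\mu(k-1)-\mu^2.
\end{equation}
This is clear for $k=0$, and for $k\ge1$ the difference of the two sides is $(k-1-\mu)^2+(k-1)$.

Put $\alpha=y/N$ and let $u\ge-\alpha$. We apply \eqref{eq:integer} to each line $\ell$, with $k=k_\ell=|\ell\cap Y|$. We take $\mu=\alpha w_\ell$ if $\ell$ is long, and $\mu=(\alpha+u)w_\ell$ if $\ell$ is short. Note that
$$\sum_\ell k_\ell(k_\ell-1)=y(y-1),\qquad\sum_\ell k_\ell w_\ell=y(N-1),\qquad\sum_\ell w_\ell^2=N(N-1)-W.$$
Summing over all lines therefore gives
\begin{align*}
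y(y-1)\ge{}&2\alpha\big(y(N-1)-W\big)-\alpha^2\big(N(N-1)-W\big)\\
&+2u\Big(\sum_{p\in Y}\omega_p-W_0\Big)-(2\alpha u+u^2)Q_0.
\end{align*}
The first two terms on the right add up to at least $y^2(N-1)/N-2\alpha W$, which is at least $y(y-1)-2my$ by (A3). With $T=\sum_{p\in Y}\omega_p-\alpha Q_0$, we obtain
\begin{equation}\label{eq:u}
2u(T-W_0)\le2my+u^2Q_0\qquad\text{for all }u\ge-\alpha.
\end{equation}

If $T>W_0$, then the choice $u=(T-W_0)/Q_0$ gives $(T-W_0)^2\le2myQ_0$. If $T<0$, we choose $u=T/Q_0$, which is allowed because $T\ge-\alpha Q_0$. The left side of \eqref{eq:u} is then at least $2T^2/Q_0$, so $T^2\le2myQ_0$. In all cases,
$$-\sqrt{2myQ_0}\le T\le W_0+\sqrt{2myQ_0}.$$
The lemma follows, since $\sum_{p\in Y}(\omega_p-\bar\omega)=T-\alpha W_0$ and $0\le\alpha\le1$.
\end{proof}

\begin{proposition}\label{prop:D}
We have $D/N^2\ll\gamma+\gamma^2(\log N)/R$. If the points lying on more than $m$ lines are collinear, then $D/N^2\ll\gamma$.
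\end{proposition}

\begin{proof}
List the positive values of $\omega_p-\bar\omega$, with multiplicity, as $a_1\ge a_2\ge\cdots$. Lemma~\ref{lem:subsets}, applied to the first $i$ points, gives $ia_i\le W_0+\sqrt{2miQ_0}$. Also $a_i\le N$. Hence
$$a_i\le\min\{N,W_0/i\}+\sqrt{2mQ_0/i}.$$
Since $\sum_i\min\{N,W_0/i\}^2\le\int_0^\infty\min\{N,W_0/x\}^2\,dx=2NW_0$, we get
$$\sum_ia_i^2\le4NW_0+4mQ_0(1+\log N).$$
The same argument applies to the positive values of $\bar\omega-\omega_p$. The first statement now follows from Lemma~\ref{lem:dichotomy}.

For the second statement, let $X$ be the set of points lying on more than $m$ lines, and let $Y$ be its complement. As $X$ lies on a line, $|X|\le m$, and every other line contains at most one point of $X$. Thus
$$\sum_{p\in X}\omega_p\le W_0+m^2.$$
Let $a$ be the mean of $\omega$ on $Y$, so that $0\le a\le2\bar\omega\le80\gamma^2$. Define $f(p)=\omega_p-a$ on $Y$ and $f(p)=0$ on $X$. Write $f(\ell)=\sum_{p\in\ell}f(p)$ and $\|f\|^2=\sum_pf(p)^2$, and let $d_p$ be the number of lines through $p$. Since $\sum_pf(p)=0$, we have
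$$\sum_\ell f(\ell)^2=\sum_p(d_p-1)f(p)^2\le m\|f\|^2.$$
By the Cauchy--Schwarz inequality,
$$\|f\|^2=\sum_pf(p)\omega_p=\sum_{\ell\text{ short}}w_\ell f(\ell)\le\sqrt{mQ_0}\,\|f\|.$$
So $\|f\|^2\le mQ_0$. Using $0\le\omega_p\le N$ on $X$ and $\gamma\le R$, we conclude that
$$D\le\sum_p(\omega_p-a)^2\le mQ_0+N(W_0+m^2)+ma^2\ll\gamma N^2.\qedhere$$
\end{proof}

\subsection{The sizes of long lines}

In this subsection, all sums over lines run over the long lines. Let $\bar w$ and $V$ be the mean and the variance of their weights, and put $E=D/N^2$. Each of these weights, and hence $\bar w$, equals $R+O(\gamma)$ and lies between $0.89R$ and $m$.

\begin{proposition}\label{prop:long}
We have $V\ll E/R$ and $\bar w^2+\bar w=N+O(\gamma+E)$.
\end{proposition}

\begin{proof}
Any two long lines meet in exactly one point. So for any real numbers $c_\ell$,
\begin{equation}\label{eq:gram}
\sum_p\Big(\sum_{\ell\ni p}c_\ell\Big)^2=\sum_\ell c_\ell^2w_\ell+\Big(\sum_\ell c_\ell\Big)^2.
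\end{equation}
Put $\rho_p=\sum_{\ell\ni p}w_\ell=N-1-\omega_p$. The mean of $\rho$ is $\bar\rho=N-1-\bar\omega\ge0.99N$, and $\sum_p(\rho_p-\bar\rho)^2=D$.

For a long line $\ell$, we have $\sum_{p\in\ell}\rho_p=w_\ell(w_\ell+1)+(b\bar w-w_\ell)$. Hence
$$\sum_{p\in\ell}(\rho_p-\bar\rho)=F(w_\ell),\qquad\text{where }F(x)=x^2+b\bar w-\bar\rho(x+1).$$
On the interval $[0,m]$ we have $F'(x)=2x-\bar\rho\le-N/2$. Take $c_\ell=w_\ell-\bar w$, so that $\sum_\ell c_\ell=0$ and $\sum_\ell c_\ell^2=bV$. Then
$$\frac N2\,bV\le-\sum_\ell c_\ell\big(F(w_\ell)-F(\bar w)\big)=-\sum_p(\rho_p-\bar\rho)\sum_{\ell\ni p}c_\ell\le\sqrt{D\cdot mbV},$$
where the last step uses the Cauchy--Schwarz inequality and \eqref{eq:gram}. Thus $V\le4mE/b\ll E/R$.

Next, \eqref{eq:gram} with $c_\ell=w_\ell$ gives $\sum_p\rho_p^2=\sum_\ell w_\ell^3+(b\bar w)^2$. Also
$$\sum_p\rho_p=\sum_\ell w_\ell(w_\ell+1)=b\bar w\,(\bar w+1+V/\bar w).$$
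Substituting these into $D=\sum_p\rho_p^2-(\sum_p\rho_p)^2/N$ and multiplying by $N/(b\bar w)^2$, we obtain
$$\Big(\bar w+1+\frac V{\bar w}\Big)^2=N+\frac{N\sum_\ell w_\ell^3}{(b\bar w)^2}-\frac{ND}{(b\bar w)^2}.$$
As $V\le m^2$, the left side is $(\bar w+1)^2+O(V)$. By Lemma~\ref{lem:dichotomy}, the second term on the right is $R+O(\gamma)$ and the third is $O(E)$. Since $\bar w+1=R+O(\gamma)$ and $V\ll E$, it follows that $\bar w^2+\bar w=N+O(\gamma+E)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:linear}}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $s$ be an integer nearest to $\bar w$, and put $\theta=\bar w-s$, so that $|\theta|\le1/2$. Each $w_\ell-s$ is an integer, so $|w_\ell-s|\le(w_\ell-s)^2$. Averaging over the long lines gives
$$|\theta|\le V+\theta^2\le V+|\theta|/2.$$
Hence $|\theta|\le2V\ll E/R$, and Proposition~\ref{prop:long} yields
$$s^2+s=\bar w^2+\bar w+O(R|\theta|)=N+O(\gamma+E).$$
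Statements (1) and (2) now follow from Proposition~\ref{prop:D}.

That proposition also gives $E\ll\gamma^2$. Therefore, by \eqref{eq:basic}, Lemma~\ref{lem:dichotomy} and Proposition~\ref{prop:long},
$$N(N-1)=b(\bar w^2+\bar w+V)+Q_0+W_0=bN+O(\gamma^2N).$$
So $b=N-O(\gamma^2)$. The long lines meet pairwise, which proves (3).
\end{proof}

\section{Lower bounds for blocking sets and orthogonal arrays}\label{sec:bounds}

We first restate Theorem~\ref{thm:linear} in terms of the order $n$.

\begin{lemma}\label{lem:translate}
Let $g\ge1$. Suppose that there is an $m$-admissible linear space on $N=n+\sqrt n+g$ points, where $m=\sqrt n+g+1$. Then
$$\Delta(n)\ll g+\frac{g^2\log n}{\sqrt n},$$
and the space has at least $N-O(g^2)$ pairwise intersecting lines. If the points lying on more than $m$ lines are collinear, then $\Delta(n)\ll g$.
\end{lemma}

\begin{proof}
Put $\gamma=m-\sqrt N$. Since $n\le N\le(\sqrt n+g)^2$, we have $1\le\gamma\le2g$. The statement on intersecting lines is thus Theorem~\ref{thm:linear}(3).

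For the bounds on $\Delta(n)$ we may assume that $g\le\sqrt n$, and then $N\le3n$. Let $s\ge0$ be an integer, and put $e=|N-s^2-s|$. From $|(s+\frac12)^2-N|\le e+\frac14$ we get $|s-\sqrt N|\le e+1$. Since
$$n-s^2=(N-s^2-s)+(s-\sqrt N)-(\gamma-1),$$
it follows that $\Delta(n)\le2e+\gamma$. Now choose $s$ as in part (1) or part (2) of Theorem~\ref{thm:linear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planes}]
Write $|B|=n+\sqrt n+g$. By Theorem~\ref{thm:known}(1), $g\ge1$. Lemma~\ref{lem:blocking}(1) and Lemma~\ref{lem:translate} show that either $g\gg\Delta(n)$ or
$$g^2\gg\frac{\Delta(n)\sqrt n}{\log n}\ge\frac{\Delta(n)^2}{\log n}.$$
In both cases $g\gg\Delta(n)/\sqrt{\log n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:OA}(1)]
Write $m=\sqrt n+g$. By Theorem~\ref{thm:known}(2), $g\ge1$. Lemma~\ref{lem:clique} and the last statement of Lemma~\ref{lem:translate} give $g\gg\Delta(n)$.
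\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Write $|B|=n+\sqrt n+g$. The bound $|B|\ge n+\lfloor\sqrt n\rfloor+3$ of \cite{DV18} gives $g\ge1$. By Lemma~\ref{lem:blocking}(2), Lemma~\ref{lem:translate} applies to $B$. As in the proof of Theorem~\ref{thm:planes}, we get $g\gg\Delta(n)/\sqrt{\log n}$.

The two lemmas also bound the largest number of pairwise intersecting lines from below and from above. Comparing the bounds gives $|B|-O(g^2)\le n+1$. Hence $g^2\gg\sqrt n$.
\end{proof}

\begin{remark}\label{rem:ridout}
All known finite planes have prime power order. Fix a prime $p$ and $\varepsilon>0$. By Ridout's theorem \cite{R57}, for all large $k$ the distance from $p^k\sqrt p$ to the nearest integer exceeds $p^{-\varepsilon k}$. So $\Delta(n)\ge n^{1/2-o(1)}$ as $n$ runs through the odd powers of $p$, and Theorem~\ref{thm:planes} gains $n^{1/2-o(1)}$ for all these orders.
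\end{remark}

\section{Constructions close to the bounds}\label{sec:constructions}

Suppose that $m$ subgroups of order $n$ in an abelian group of order $n^2$ meet pairwise trivially. Their cosets are the canonical cliques of an $OA(m,n)$, and any subgroup contained in their union is a clique.

\subsection{Non-square orders}

We use the projection from a non-singular vector that turns orthogonal partial spreads into symplectic ones. Kantor \cite[Section 6]{Kan17} obtained maximal symplectic partial spreads with the parameters below in this way. The point here is that both rulings of a hyperbolic quadric survive the projection.

\begin{proof}[Proof of Theorem~\ref{thm:OA}(2)]
Let $q=2^k=\sqrt{2n}$. Regard the $2\times2$ matrices over $\F_q$ as a $4k$-dimensional space over $\F_2$, with the non-degenerate quadratic form $Q(X)=\Tr_{\F_q/\F_2}(\det X)$.

For each one-dimensional subspace $a$ of $\F_q^2$, let $U_a$ consist of the matrices whose rows lie in $a$, and let $U'_a$ consist of those whose columns lie in $a$. The $q+1$ spaces $U_a$ meet pairwise trivially, and their union is the set of matrices of determinant zero. In particular, it contains every $U'_{a'}$, and we have $|U_a\cap U'_{a'}|=q$. Each of these spaces $U$ has dimension $2k$ and $Q$ vanishes on it, so $U=U^\perp$.

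Choose $Y$ with $Q(Y)=1$, and put $H=Y^\perp$, which contains $Y$. Let $\pi\colon H\to H/\langle Y\rangle$ be the quotient map. Its image has order $n^2$. As $Y\notin U=U^\perp$, each $U\cap H$ has order $2^{2k-1}=n$. For $X\in H$ we have $Q(X+Y)=Q(X)+1$, so $\pi$ is injective on the zeros of $Q$ in $H$.

It follows that the subgroups $\pi(U_a\cap H)$ have order $n$ and meet pairwise trivially. They define an $OA(q+1,n)$. The subgroup $\pi(U'_{a'}\cap H)$ has order $n$ and lies in their union, so it is a maximum clique. It meets each $\pi(U_a\cap H)$ in at most $q<n$ elements, so it is not canonical.

Finally, let $\delta_k>0$ be the distance from $\sqrt n=2^{k-1}\sqrt2$ to the nearest integer. If $\delta_k\le1/4$, then $\delta_{k+1}=2\delta_k$. Hence $\delta_k>1/4$ for infinitely many $k$. For these $k$ we have $\Delta(n)\ge\delta_k\sqrt n>\sqrt n/4$.
\end{proof}

\subsection{Square orders}

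One might hope that every blocking set of size $n+(1+o(1))\sqrt n$ contains a Baer subplane. The next example shows that this is false. For other small blocking sets in Andr\'e and Hall planes, see \cite{PP99,DHSV16}.

\begin{proposition}\label{prop:andre}
Let $t\ge4$ be a power of $2$, and let $n=t^4$. Some Andr\'e plane of order $n$ has a non-trivial blocking set of size $n+\sqrt n+n^{1/4}+1$ that contains no Baer subplane.
\end{proposition}

\begin{proof}
Put $q=t^2$. Let $\Nm\colon\F_n\to\F_t$ be the norm and $\Tr\colon\F_q\to\F_2$ the trace. In the Desarguesian spread of $\F_n^2$, replace each component $y=cx$ with $\Nm(c)=1$ by $y=cx^t$. Both families partition the non-zero vectors with $\Nm(x)=\Nm(y)$, so we obtain a spread, and hence an Andr\'e plane.

Choose $\alpha\in\F_q$ with $\Tr(\alpha)=1$, and $u\in\F_q\setminus\F_t$ with $\Tr(u)=0$. The latter exists because $q/2>t$. The polynomials $X^2+X+\alpha+u$ and $X^2+X+\alpha+u^t$ are distinct and irreducible over $\F_q$. Let $\theta$ and $\theta'$ be respective roots in $\F_n$, and put
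$$C=\{(a+b\theta',\,a+b\theta):a,b\in\F_q\}.$$
This is a subgroup of order $n$.

Its vectors with $b\ne0$ have the $q$ distinct slopes $(\tau+\theta)/(\tau+\theta')$, where $\tau\in\F_q$. Put $z=\tau^2+\tau+\alpha$. Then $\Tr(z)=1$, whereas $\Tr$ vanishes on $\F_t$, so $z\notin\F_t$. Therefore
$$\Nm(\tau+\theta)+\Nm(\tau+\theta')=(z+u)^{t+1}+(z+u^t)^{t+1}=(z+z^t)(u+u^t)\ne0.$$
So these $q$ slopes belong to components that were not replaced. The remaining non-zero vectors $(a,a)$ lie on the $t+1$ new components $y=a^{1-t}x^t$. Thus $C$ determines exactly $q+t+1$ directions.

Adding these directions to $C$ gives a non-trivial blocking set $B$ of the stated size. A line in an undetermined direction meets $B$ in just one point, so no point of $C$ can be removed. In each determined direction some line misses $C$, so no point at infinity can be removed. Hence $B$ is minimal. A Baer subplane is a smaller blocking set, so $B$ does not contain one.
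\end{proof}

\section{Implications for nets and designs}\label{sec:implications}

A net of order $n$ and deficiency $d\le n$ consists of $n+1-d$ parallel classes on $n^2$ points. Bruck \cite{Bruck63} proved that it has at most one completion to an affine plane if $d<\sqrt n+1$.

\begin{corollary}
Let $c$ be as in Theorem~\ref{thm:OA}. A net of order $n$ and deficiency $d\le n$ has at most one completion if $d<\sqrt n+c\,\Delta(n)$.
\end{corollary}

\begin{proof}
The parallel classes added in one completion form an $OA(d,n)$. Any line added in another completion is a clique of size $n$ in its block graph. By Theorem~\ref{thm:OA}(1), this clique is canonical.
\end{proof}

Now consider a $2$-$(v,k,1)$ design with $v\ge k^2$ and replication number $r=(v-1)/(k-1)$. In its block graph, two blocks are adjacent if they meet. The clique number is $r$, and a maximum clique is canonical if its blocks share a point. Non-canonical maximum cliques require $r\le k^2-k+1$ \cite[Corollary 5.3.5]{GM15}. De Boeck \cite{DB15} excluded about $2k$ further values of $r$ just below this bound; see also \cite{AGKK26}. For small fixed $\varepsilon>0$ and large $k$, the next corollary excludes all but an $O(\varepsilon)$ proportion of the values of $r$ between $(1-\varepsilon)k^2$ and $k^2$.

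\begin{corollary}
If the block graph of such a design has a non-canonical maximum clique, then $|r-s^2-s|\ll k+1-\sqrt r$ for some integer $s\ge0$.
\end{corollary}

\begin{proof}
Let $C$ be the clique. It meets the Delsarte--Hoffman bound, so every block outside $C$ meets exactly $k$ blocks of $C$ \cite[Proposition 1.3.2]{BCN89}. For a point $P$ of the design, let $C_P$ be the set of blocks of $C$ through $P$. The sets $C_P$ of size at least two are the lines of a linear space on $C$. Each element of $C$ lies on at most $k$ lines, so the total weight is at most $kr$.

Some block of $C$ misses $P$, and it meets the blocks of $C_P$ in distinct points. Thus $|C_P|\le k$. If $C_P$ and $C_{P'}$ are disjoint, then the block through $P$ and $P'$ lies outside $C$, so $|C_P|+|C_{P'}|\le k$. Hence the space is $(k+1)$-admissible, and Theorem~\ref{thm:linear}(2) applies with $\gamma=k+1-\sqrt r\ge1$.
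\end{proof}

Our results leave three questions open. The logarithm in Theorem~\ref{thm:planes} comes only from points that lie on very many secants.

\begin{problem}
Does Theorem~\ref{thm:planes} hold without the factor $\sqrt{\log n}$?
\end{problem}

Theorems~\ref{thm:planes} and~\ref{thm:OA} give little when $n$ is very close to a square.

\begin{problem}
Is there $c>0$ such that $m\ge(1+c)\sqrt n$ for every $OA(m,n)$ of non-square order without the strict-EKR property?
\end{problem}

Finally, sharpness has been shown only for arrays. We do not know whether the arrays in Theorem~\ref{thm:OA}(2) extend to planes when $k$ is large.

\begin{problem}
Are there infinitely many projective planes of non-square order $n$ with a non-trivial blocking set of size $n+O(\sqrt n)$?
\end{problem}

\end{document}
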